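# Toric Fano manifolds of large anticanonical degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the maximum of $((-K_X)^n)^{1/n}$ over smooth toric Fano $n$-folds without small contractions is $3^{n/6}$ up to a bounded factor. For an arbitrary smooth toric Fano $n$-fold of Picard number $\rho$, we show that Tian's invariant is at least $1/(\rho\,2^n)$.

**Contents**

1. Introduction
2. Notation and preliminaries
3. Construction of toric Fano manifolds of large degree
4. Extremal collections with a common vertex
5. Proof of Theorem 1.2
6. Proof of Theorem 1.3

## 1. Introduction

By a theorem of Kollár, Miyaoka and Mori [KMM92], the degree $(-K_X)^n$ of a smooth complex Fano variety $X$ is bounded in terms of its dimension $n$. The largest possible degree is unknown, even for toric varieties. For smooth toric Fano varieties of dimension $2,3,4,5$, the classification gives the values $9$, $64$, $800$ and $14762$, and Kreuzer and Nill record the general case as an open problem [KN09, Rem. 4.6]. If canonical singularities are allowed, the toric maximum is known and is doubly exponential in $n$ [BKN16].

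We write $d(X)=((-K_X)^n)^{1/n}$. The closest earlier result on the smooth case is due to Debarre [Deb03].

**Theorem 1.1** (Debarre). *If $X$ is a smooth toric Fano $n$-fold of Picard number $\rho\geqslant 2$, then $(-K_X)^n\leqslant n!\,n^{\rho n}$. For fixed $\rho$ and large $n$, there are such varieties with $d(X)\geqslant c(\rho)\,n^\rho/(\log n)^{\rho-1}$, where $c(\rho)>0$.*

Since $\rho\leqslant 2n$ by [Cas06], this gives $d(X)\leqslant n^{2n+1}$ when the Picard number is unrestricted.

We study $d(X)$ together with Tian's invariant $\alpha(X)$, which is the infimum of the log canonical thresholds of the effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}-K_X$. We say that $X$ has *no small contraction* if the contraction of each extremal ray is divisorial or of fiber type. For these varieties we determine the extreme values of both invariants up to a constant factor, with no restriction on the Picard number.

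**Theorem 1.2.** *There is an absolute constant $C$ such that every smooth toric Fano $n$-fold $X$ with no small contraction satisfies*
$$d(X)\leqslant C\cdot 3^{n/6}\qquad\text{and}\qquad \alpha(X)^{-1}\leqslant C\cdot 3^{n/3}.$$
*For every $n\geqslant 3$, there is such a variety with*
$$d(X)\geqslant 3^{n/6}\qquad\text{and}\qquad \alpha(X)^{-1}\geqslant 3^{(n-2)/3}.$$

Our second theorem makes no assumption on the contractions.

**Theorem 1.3.** *Let $X$ be a smooth toric Fano $n$-fold of Picard number $\rho$. Then the following hold.*

1. *$\alpha(X)^{-1}\leqslant\rho\,2^n$.*
2. *$\alpha(X)^{-1}\leqslant(n/\rho+2)^\rho$.*
3. *If $X$ has pseudoindex at least $2$, then $\alpha(X)^{-1}\leqslant 2\rho\,3^{n/3}$.*

*Moreover, $d(X)\leqslant n\cdot\min\{\rho\,2^n,\ (n/\rho+2)^\rho\}$.*

For every $\rho\leqslant n$, Construction 3.1 gives an example with $\alpha(X)^{-1}\geqslant\lfloor n/\rho\rfloor^\rho$. Hence the second bound is asymptotically sharp as $n\to\infty$ with $\rho=o(\sqrt n)$.

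These results do not settle the problem when small contractions are allowed. Over all smooth toric Fano $n$-folds, they place the exponential growth rate of the maximum of $\alpha(X)^{-1}$ between $3^{1/3}$ and $2$, and that of the maximum of $d(X)$ between $3^{1/6}$ and $2$. We do not know whether Theorem 1.2 holds without its hypothesis.

*Outline of the proofs.* Each extremal ray of $X$ corresponds to a primitive collection of its fan. If these collections are pairwise disjoint, they can be ordered like the stages of a tower of projective bundles. A stage of dimension $f$ multiplies the coefficients of anticanonical divisors by roughly $f$ at most, and $f^{1/f}$ is largest at $f=3$.

The difficulty in Theorem 1.2 comes from collections which overlap. In Section 4 we show that, in the absence of small contractions, they span a subspace on which the coefficients are bounded by a polynomial in its dimension. The remaining collections form a forest. In Section 5 we use a weighted sum of their relations to enclose the anticanonical polytope in a simplex of the required volume.

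For Theorem 1.3 we start from a fixed point and reach the invariant divisors one at a time, always choosing a nearest one. This produces orbit closures of non-decreasing dimension, each disjoint from all the divisors not yet reached. The coefficients can grow multiplicatively only when the dimension grows. Dimension counts along chains of independent curves go back to Wiśniewski [Wiś90], and they underlie the work on the generalized Mukai conjecture in [BCDD03] and [OAI26].

## 2. Notation and preliminaries

We work over $\mathbb C$ and refer to [CLS11] for toric geometry. Throughout, $X$ is a smooth toric Fano variety of dimension $n$, with fan in $N_{\mathbb R}$, where $N\cong\mathbb Z^n$. Let $M$ be the dual lattice. Let $V\subset N$ be the set of primitive generators of the rays, which we call *vertices*, and let $D_v$ be the invariant divisor of $v\in V$. Then $|V|=n+\rho$. A subset of $V$ is a *face* if it is the set of generators of a cone of the fan. The empty set is a face.

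Every $p\in N$ has a unique expression $p=\sum_{v\in\sigma}a_vv$ with $\sigma$ a face and $a_v\in\mathbb Z_{>0}$. We call it the *standard expression*, and set $h(p)=\sum a_v$. The ampleness of $-K_X$ means that $h$ is strictly convex with respect to the fan, which gives the following.

$(2.1)$ If $p=\sum_{v\in V}b_vv$ with all $b_v\geqslant 0$, then $\sum b_v\geqslant h(p)$, with equality only for the standard expression.

For $v\in V$, let $s_v$ be the affine function $s_v(u)=1-\langle u,v\rangle$ on $M_{\mathbb R}$. We set
$$\Delta=\{u\in M_{\mathbb R}\mid s_v(u)\geqslant0\text{ for all }v\in V\},\qquad w(v)=\max_\Delta s_v .$$
Since $0\in\Delta$, we have $w(v)\geqslant1$. At an extreme point of $\Delta$, the vertices $v$ with $s_v=0$ form a maximal face. We have
$$(-K_X)^n=n!\operatorname{vol}(\Delta),\qquad \alpha(X)^{-1}=\max_{v\in V}w(v). \tag{2.2}$$
For the second formula, see [CS08, Lem. 5.1] or [BJ20, §7].

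The space $\mathrm N_1(X)$ is the space of linear relations $\sum b_vv=0$. The intersection number of such a relation with $D_v$ is $b_v$, and its anticanonical *degree* is $\sum b_v$. Each relation gives an identity of functions
$$\sum b_vs_v=\sum b_v. \tag{2.3}$$

A *primitive collection* is a minimal subset $P\subset V$ which is not a face. Its *primitive relation* is given by the standard expression
$$\sum_{x\in P}x=\sum_{y\in J(P)}a_yy.$$
We call $P$ *extremal* if this relation spans an extremal ray of the Mori cone. We will use the following results of Reid, Batyrev and Casagrande ([Rei83], [Bat91], [Bat99], [Cas03a]).

**Theorem 2.1.** *The relations of the extremal collections generate the Mori cone of $X$. Every primitive relation has positive degree, and those of degree $1$ are extremal. If $P$ is extremal, then the following hold.*

1. *$P\cap J(P)=\emptyset$, and the relation of $P$ is the class of an invariant curve.*
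2. *The locus covered by the curves of the ray has codimension $|J(P)|$.*
3. *If $\sigma$ is a face containing $J(P)$, then $(\sigma\cup P)\setminus\{x\}$ is a face for every $x\in P$.*

In particular, if $\{y,y'\}$ is a primitive collection, then $y+y'$ is either zero or a vertex, and in the second case the collection is extremal.

We record two consequences. The first is a form of an exchange property from [Cas03a].

**Lemma 2.2.** *Let $P$ be an extremal collection, and let $S\subset V$ be a set which is not a face and does not contain $P$. Then $(S\setminus P)\cup J(P)$ is not a face.*

*Proof.* Choose $x\in P\setminus S$. If $(S\setminus P)\cup J(P)$ were a face, then $(S\cup J(P)\cup P)\setminus\{x\}$ would be a face by Theorem 2.1.3. This set contains $S$, a contradiction. ∎

**Lemma 2.3.** *A nonzero effective divisor has positive intersection with the relation of some extremal collection. In particular, every vertex belongs to an extremal collection.*

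*Proof.* Otherwise the negative of the divisor would be nef, which is impossible on a projective variety. ∎

## 3. Construction of toric Fano manifolds of large degree

Like Debarre's examples in [Deb03], ours are towers of projective bundles. We let the number of stages grow with the dimension.

**Construction 3.1.** Let $f_1,\dots,f_r$ be positive integers with sum $n$. Let $x_{j,i}$, for $1\leqslant j\leqslant r$ and $1\leqslant i\leqslant f_j$, be a basis of $N$. Set $y_0=0$ and define $y_1,\dots,y_r$ by
$$y_j+x_{j,1}+\dots+x_{j,f_j}=f_j\,y_{j-1}. \tag{3.1}$$
Let $P_j=\{y_j,x_{j,1},\dots,x_{j,f_j}\}$. The subsets of $P_1\cup\dots\cup P_r$ containing no $P_j$ generate the cones of a smooth projective fan. The corresponding variety $X(f_1,\dots,f_r)$ is a tower of split projective bundles (see [Bat91, §4]).

**Lemma 3.2.** *The variety $X=X(f_1,\dots,f_r)$ is Fano, has Picard number $r$ and has no small contraction. Moreover,*
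$$\alpha(X)^{-1}\geqslant f_1\cdots f_r\qquad\text{and}\qquad(-K_X)^n\geqslant\prod_{j=1}^r(f_1\cdots f_j)^{f_j}.$$

*Proof.* The fan has $n+r$ rays. Its primitive relations are the relations (3.1), and they generate the Mori cone. Their degrees are $f_1+1,1,\dots,1$, so $X$ is Fano. Since $|J(P_j)|\leqslant1$, there is no small contraction.

We use $t_{j,i}=s_{x_{j,i}}$ as unimodular affine coordinates on $M_{\mathbb R}$. By (2.3) and induction on $j$, we have
$$\frac{s_{y_j}}{f_1\cdots f_j}\ \geqslant\ 1-\sum_{l\leqslant j}\sum_i\frac{t_{l,i}}{f_1\cdots f_l}.$$
Hence $\Delta$ contains the simplex
$$t_{l,i}\geqslant 0,\qquad\sum_{l,i}\frac{t_{l,i}}{f_1\cdots f_l}\leqslant1,$$
and $s_{y_r}\geqslant f_1\cdots f_r$ at the point $t=0$. Both inequalities now follow from (2.2). ∎

**Lemma 3.3.** *For every $n\geqslant3$, Construction 3.1 gives an $n$-fold with $(-K_X)^n\geqslant3^{n^2/6}$ and $\alpha(X)^{-1}\geqslant3^{(n-2)/3}$.*

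*Proof.* Write $n=3q+b$ with $q\geqslant1$ and $0\leqslant b\leqslant2$. Take $f_1=\dots=f_q=3$, followed by $f_{q+1}=b$ if $b>0$. By Lemma 3.2, we have $\alpha(X)^{-1}\geqslant3^q$ and
$$\log_3(-K_X)^n\geqslant\frac{3q(q+1)}2+bq=\frac{n^2}6+\frac{9q-b^2}6\geqslant\frac{n^2}6.\qquad∎$$

## 4. Extremal collections with a common vertex

In this section we assume that $X$ has no small contraction. By Theorem 2.1, the relation of an extremal collection $P$ is then either $\sum_{x\in P}x=0$, or
$$\sum_{x\in P}x=ay\qquad\text{with }y\in V\text{ and }1\leqslant a\leqslant|P|-1.$$
In the second case we call $y$ the *target* of $P$. The identity (2.3) reads $\sum_{x\in P}s_x=|P|-a+as_y$. Since $w(y)\geqslant1$, we obtain
$$w(x)\leqslant|P|\cdot w(y)\qquad\text{for all }x\in P. \tag{4.1}$$

We say that an extremal collection is *linked* if it meets another extremal collection. Let $V_0$ be the set consisting of the elements and the targets of all linked collections. Let $L\subset N_{\mathbb R}$ be its linear span, and let $k=\dim L$. The goal of this section is the following proposition.

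**Proposition 4.1.** *We have $w(v)\leqslant(k+2)^3$ for all $v\in V_0$. The set $V\setminus V_0$ is a disjoint union of extremal collections $P_1,\dots,P_r$, which can be numbered so that the following hold.*

1. *The target of $P_j$, if there is one, lies in $V_0$ or in some $P_i$ with $i>j$.*
2. *If $B_j$ is obtained from $P_j$ by removing any one element, then $B_1\cup\dots\cup B_r$ maps to a basis of $N_{\mathbb R}/L$.*

We need three lemmas. They reduce the study of linked collections to primitive collections with two elements, whose geometry was studied in [Cas03b].

**Lemma 4.2.** *Let $P\neq Q$ be extremal collections, and let $z\in P\cap Q$. Then $P$ and $Q$ have targets $y$ and $y'$, the set $\{y,y'\}$ is a primitive collection, and $y+y'$ is equal to $0$ or to $z$.*

*Proof.* By Lemma 2.2, the set $S=(Q\setminus P)\cup J(P)$ is not a face. It does not contain $z$. If $J(P)\cup J(Q)$ were a face, then Theorem 2.1.3 applied to $Q$ would show that $(J(P)\cup J(Q)\cup Q)\setminus\{z\}$ is a face containing $S$. Hence $J(P)\cup J(Q)$ is not a face. This forces $J(P)=\{y\}$ and $J(Q)=\{y'\}$, with $W=\{y,y'\}$ a primitive collection.

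Assume that $y+y'\neq0$. Then $z^*=y+y'$ is a vertex and $W$ is extremal. As $y'\notin S$, Lemma 2.2 shows that $(S\setminus W)\cup\{z^*\}$ is not a face. Thus the larger set $(Q\setminus P)\cup\{z^*\}$ is not a face.

On the other hand, $\{y',z^*\}$ is a face by Theorem 2.1.3 applied to $W$. Applying the same statement to $Q$, we see that $(\{y',z^*\}\cup Q)\setminus\{z\}$ is a face. It contains $(Q\setminus P)\cup\{z^*\}$ unless $z^*=z$. Hence $z^*=z$. ∎

**Lemma 4.3.** *We have $w(v)\leqslant(k+2)^3$ for all $v\in V_0$.*

*Proof.* We may assume that $V_0\neq\emptyset$, so that $k\geqslant1$. A linked collection has at most $k+1$ elements, because its proper subsets are faces, hence linearly independent. Let $P$ be a linked collection, and let $Q,z,y,y'$ be as in Lemma 4.2. By (4.1), it suffices to prove that
$$w(y)\leqslant1+(k+1)^2.$$

We note that if both $v$ and $-v$ are vertices, then $s_v+s_{-v}=2$, and so $w(v)\leqslant2$. This settles the case $y+y'=0$.

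Now assume that $y+y'=z$, and set $W=\{y,y'\}$. By (2.3) and (4.1), we have
$$w(y)\leqslant1+w(z),\qquad w(z)\leqslant(k+1)\min\{w(y),w(y')\}.$$
It is therefore enough to show that one of $w(y),w(y'),w(z)$ is at most $k+1$. Write the relations of $P$ and $Q$ as $\sum_{x\in P}x=ay$ and $\sum_{x\in Q}x=a'y'$. We distinguish four cases.

*Case 1.* Assume that $a=1$ or $a'=1$. If $a=1$, then $y'+\sum_{x\in P\setminus\{z\}}x=0$, and (2.3) gives $w(y')\leqslant|P|\leqslant k+1$. If $a'=1$, then $w(y)\leqslant k+1$ in the same way.

*Case 2.* Assume that $W$ meets another extremal collection. By Lemma 4.2, that collection has a target $z'$ with $z+z'\in\{0,y,y'\}$. Then $-z'$ is one of $z,y',y$, and $w(-z')\leqslant2$.

*Case 3.* Assume that $z$ lies in a third extremal collection. By Lemma 4.2, its target $y''$ is different from $y'$ and satisfies $y+y''\in\{0,z\}$. Hence $y+y''=0$ and $w(y)\leqslant2$.

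*Case 4.* Assume that none of the above holds, and consider the divisor $G=D_y+D_{y'}+2D_z$. Its intersection numbers with the relations of $W$, $P$ and $Q$ are $0$, $2-a$ and $2-a'$, and none of these is positive. No other extremal collection contains $y$, $y'$ or $z$. This contradicts Lemma 2.3. ∎

**Lemma 4.4.** *If an extremal collection $R$ meets $V_0$, then $R\cup J(R)\subset V_0$.*

*Proof.* This is clear if $R$ is linked, so we assume that it is not. Then $R$ contains the target $y$ of a linked collection. Let $y',z\in V_0$ be as in Lemma 4.2. If $R=\{y,y'\}$, then $J(R)\subset\{z\}$ and we are done.

Assume that $R\neq\{y,y'\}$. Then $y'\notin R$ by the minimality of $R$. The collection $\{y,y'\}$ is not extremal, since $R$ is not linked. Hence $y+y'=0$.

By Lemma 2.2, the set $\{y'\}\cup J(R)$ is not a face. So $R$ has a target $y''$, and $\{y',y''\}$ is a primitive collection. Since $y''\neq y$, the sum $t=y'+y''$ is nonzero, hence a vertex. We obtain
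$$y'+y''=t,\qquad y+t=y''.$$
Here $t\neq y$ because $y''$ is a primitive vector. Both equalities are primitive relations of degree $1$, hence extremal. As $R$ is not linked, we get $R=\{y,t\}$.

The divisor $D_t+D_{y''}$ has intersection zero with these two relations. By Lemma 2.3, some further extremal collection contains $t$ or $y''$. It cannot contain $t$, because $R$ is not linked. Thus $\{y',y''\}$ is linked, and both $y''$ and $t$ belong to $V_0$. ∎

*Proof of Proposition 4.1.* The first assertion is Lemma 4.3. By Lemmas 2.3 and 4.4, the set $V\setminus V_0$ is the union of the extremal collections which do not meet $V_0$. These are not linked, so they are pairwise disjoint.

Draw an arrow from one of these collections to another if the target of the first lies in the second. Suppose that there is an oriented cycle, and let $G$ be the sum of the divisors $D_y$ over the targets $y$ along it. Each collection of the cycle contains exactly one of these targets. Its relation therefore has intersection $1-a\leqslant0$ with $G$, where $a$ is the coefficient of its own target. No other extremal collection contains any of these targets, which contradicts Lemma 2.3. Hence there is no cycle, and there is a numbering satisfying the first property.

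The extremal relations span all linear relations among the vertices, because the Mori cone spans $\mathrm N_1(X)$. By Lemma 4.4, every extremal relation other than those of $P_1,\dots,P_r$ is supported on $V_0$. Thus $N_{\mathbb R}/L$ is the quotient of $\mathbb R^{V\setminus V_0}$ by the images of the relations of $P_1,\dots,P_r$. By the first property, the coefficients of the $r$ removed elements in these $r$ relations form a triangular matrix with ones on the diagonal. This proves the second property. ∎

## 5. Proof of Theorem 1.2

We keep the assumptions and the notation of Proposition 4.1, and set
$$f_j=|P_j|-1,\qquad g_j=\max\{f_j,3^{1/3}\},\qquad m=f_1+\dots+f_r=n-k,\qquad \kappa=(k+2)^3\geqslant8.$$
Since $f\leqslant3^{f/3}$ for every positive integer $f$, we have $g_j\leqslant3^{f_j/3}$.

Let $y_j$ be the target of $P_j$. If there is no target, the function $s_{y_j}$ is understood to be zero. By (2.3), we have
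$$\sum_{v\in P_j}s_v\leqslant g_j\,(2+s_{y_j})\qquad\text{on }\Delta. \tag{5.1}$$

If $y_j\in P_i$, we call $i$ the *parent* of $j$. This makes $\{1,\dots,r\}$ a rooted forest. We write $j\preceq i$ if $i$ is equal to $j$ or is an ancestor of $j$, and define
$$\lambda_j=\kappa\prod_{i\succeq j}g_i,\qquad\lambda_j'=\lambda_j/g_j,\qquad n_j=\sum_{i\preceq j}f_i.$$
Thus $\lambda_j'=\lambda_i$ if $i$ is the parent of $j$, and $\lambda'_j=\kappa$ if $j$ is a root. For every $j$, we have
$$\sum_{i\succeq j}\frac2{\lambda_i'}\leqslant\frac2\kappa\sum_{l\geqslant0}3^{-l/3}\leqslant1. \tag{5.2}$$

**Lemma 5.1.** *We have $\alpha(X)^{-1}\leqslant2(k+2)^3\,3^{(n-k)/3}$.*

*Proof.* Let $v\in P_j$. By (5.1), we have $s_v/\lambda_j\leqslant(2+s_{y_j})/\lambda'_j$ on $\Delta$. We iterate this inequality along the path from $j$ to its root $i$, where $s_{y_i}\leqslant\kappa=\lambda_i'$ by Proposition 4.1. Together with (5.2), this gives
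$$w(v)\leqslant2\lambda_j\leqslant2\kappa\,3^{m/3}.$$
For $v\in V_0$ we have $w(v)\leqslant\kappa$. We conclude by (2.2). ∎

The next lemma encloses $\Delta$ in a simplex.

**Lemma 5.2.** *We have*
$$(-K_X)^n\leqslant(4n\kappa)^n\prod_{j=1}^r\frac{g_j^{\,n_j}}{n_j^{\,f_j}}.$$

*Proof.* For $v\in V$, let $c(v)$ be the sum of the $n_i$ over the indices $i$ with $y_i=v$. Then $\sum_{v\in P_j}c(v)=n_j-f_j$. Let $B_j$ be obtained from $P_j$ by removing an element at which $c$ is maximal. We have $c(v)\leqslant n_j$ on $P_j$, and $c(v)\leqslant n_j/2$ on $B_j$.

We multiply (5.1) by $n_j/\lambda_j$ and sum over $j$. Moving the terms $s_{y_j}$ with $j$ not a root to the left, we obtain on $\Delta$
$$\sum_j\sum_{v\in P_j}\frac{n_j-c(v)}{\lambda_j}\,s_v\ \leqslant\ \sum_{j\text{ root}}\frac{n_j\,s_{y_j}}\kappa+\sum_j\frac{2n_j}{\lambda_j'}.$$
The first sum on the right is at most $\sum_{j\text{ root}}n_j=m$. The second equals $\sum_if_i\sum_{j\succeq i}2/\lambda_j'$, which is at most $m$ by (5.2).

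Choose a basis $B_0\subset V_0$ of $L$. Since $s_v\leqslant\kappa$ on $\Delta$ for $v\in B_0$, we get
$$\sum_{v\in B_0}\frac{s_v}\kappa+\sum_{j=1}^r\sum_{v\in B_j}\frac{n_j}{2\lambda_j}\,s_v\leqslant k+2m\leqslant2n\qquad\text{on }\Delta. \tag{5.3}$$

By Proposition 4.1, the set $B=B_0\cup\dots\cup B_r$ is a basis of $N_{\mathbb R}$. It consists of lattice vectors, so the Jacobian of the affine map $(s_v)_{v\in B}\colon M_{\mathbb R}\to\mathbb R^n$ has absolute value at least $1$. This map sends $\Delta$ into the simplex cut out of the positive orthant by (5.3). Hence
$$n!\operatorname{vol}(\Delta)\leqslant(2n)^n\kappa^k\prod_j\Big(\frac{2\lambda_j}{n_j}\Big)^{f_j}.$$
The lemma follows, because $\prod_j\lambda_j^{f_j}=\kappa^m\prod_jg_j^{n_j}$. ∎

It remains to compare the forest with a single chain whose stages have dimension $3$.

**Lemma 5.3.** *We have*
$$\prod_{j=1}^r\frac{g_j^{\,n_j}}{n_j^{\,f_j}}\leqslant\frac{9^m\,3^{m^2/6}}{m!}.$$

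*Proof.* Set $m_0=0$ and $m_j=f_1+\dots+f_j$. By the choice of the numbering, we have $f_j\leqslant n_j\leqslant m_j$. The inequality $1+x\leqslant3\cdot3^{x/3}$, applied to $x=(m_j-n_j)/f_j\geqslant0$, gives
$$\Big(\frac{m_j}{n_j}\Big)^{f_j}\leqslant(1+x)^{f_j}\leqslant3^{f_j}\,3^{(m_j-n_j)/3}\leqslant3^{f_j}g_j^{\,m_j-n_j}.$$
Since $\prod_jm_j^{f_j}\geqslant m!$, the product in the statement is at most $3^m\prod_jg_j^{m_j}/m!$.

We have both $g_j\leqslant3^{f_j/3}$ and $g_j\leqslant3\cdot3^{f_j/6}$. Therefore
$$g_j^{\,m_j}=g_j^{\,m_{j-1}}g_j^{\,f_j}\leqslant3^{f_jm_{j-1}/3}\cdot3^{f_j}\cdot3^{f_j^2/6}=3^{f_j}\cdot3^{(m_j^2-m_{j-1}^2)/6}.$$
Taking the product over $j$ completes the proof. ∎

*Proof of Theorem 1.2.* We have
$$\frac{n^n}{m!}\leqslant e^n\frac{n!}{m!}=e^n\binom nk k!\leqslant(2e)^n(k+2)^n,\qquad m^2\leqslant n^2-nk.$$
Hence Lemmas 5.2 and 5.3 give
$$d(X)\leqslant72e\,(k+2)^4\,3^{-k/6}\cdot3^{n/6},$$
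and Lemma 5.1 gives
$$\alpha(X)^{-1}\leqslant2(k+2)^3\,3^{-k/3}\cdot3^{n/3}.$$
The factors depending on $k$ are bounded by an absolute constant. The examples are provided by Lemmas 3.2 and 3.3. ∎

## 6. Proof of Theorem 1.3

In this section $X$ is an arbitrary smooth toric Fano variety. We say that a face $\sigma$ *avoids* a subset $Y\subset V$ if $\sigma\cup\{y\}$ is not a face for any $y\in Y$. Geometrically, the orbit closure of $\sigma$ is disjoint from $D_y$ for all $y\in Y$. In particular, $\sigma\cap Y=\emptyset$.

The following lemma allows us to reach the divisors one at a time.

**Lemma 6.1.** *Let $\sigma$ be a face which avoids a nonempty set $Y$, and let $p=\sum_{v\in\sigma}v$. Choose $y\in Y$ such that $h(p+y)$ is maximal, and let*
$$p+y=\sum_{v\in\sigma'}a_vv$$
*be the standard expression. Then $\sum a_v\leqslant|\sigma|$, the face $\sigma'$ does not contain $y$, and $\sigma'$ avoids $Y\setminus\{y\}$.*

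*Proof.* As $\sigma\cup\{y\}$ is not a face, (2.1) gives $h(p+y)<|\sigma|+1$. This is the first assertion. If $y$ belonged to $\sigma'$, then subtracting $y$ from the standard expression would give $h(p)=h(p+y)-1<|\sigma|$. This is false, since $h(p)=|\sigma|$.

Suppose that $\sigma'\cup\{y'\}$ is a face for some $y'\in Y\setminus\{y\}$. Then the standard expression of $p+y+y'$ is $\sum a_vv+y'$, and it does not involve $y$. By the choice of $y$, we have
$$h(p+y+y')=h(p+y)+1\geqslant h(p+y')+1.$$
Adding $y$ to the standard expression of $p+y'$ gives another expression of $p+y+y'$, whose coefficients sum to $h(p+y')+1$. By (2.1), it must be the standard one. But it involves $y$, a contradiction. ∎

*Proof of Theorem 1.3.* Let $u$ be an extreme point of $\Delta$, and write $s(v)=s_v(u)$. By (2.2), it suffices to bound the numbers $s(v)$ for every such $u$. Let $\sigma_0$ be the maximal face on which $s$ vanishes, and let $Y_0=V\setminus\sigma_0$. Then $|Y_0|=\rho$ and $\sigma_0$ avoids $Y_0$.

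We apply Lemma 6.1 repeatedly. This gives an ordering $y_1,\dots,y_\rho$ of $Y_0$, faces $\sigma_1,\dots,\sigma_\rho$ with
$$\sigma_j\subset\sigma_0\cup\{y_1,\dots,y_{j-1}\},$$
and relations
$$y_j+\sum_{v\in\sigma_{j-1}}v=\sum_{v\in\sigma_j}a_{j,v}\,v,\qquad a_{j,v}\in\mathbb Z_{>0}, \tag{6.1}$$
of degrees $\ell_j\geqslant1$. Set $d_j=|\sigma_{j-1}|-|\sigma_j|$. Then
$$0\leqslant\sum_{v\in\sigma_j}(a_{j,v}-1)=d_j+1-\ell_j,\qquad\sum_{j=1}^\rho d_j\leqslant n. \tag{6.2}$$
In particular, $d_j\geqslant\ell_j-1\geqslant0$.

We define
$$S_j=s(y_1)+\dots+s(y_j)-\sum_{v\in\sigma_j}s(v).$$
This is the sum of $s$ over $\{y_1,\dots,y_j\}\setminus\sigma_j$. Hence $S_0=0$ and $s(y_j)\leqslant S_j$. Applying (2.3) to (6.1), we obtain
$$S_j=S_{j-1}+\ell_j+\sum_{v\in\sigma_j}(a_{j,v}-1)\,s(v).$$
The sequence $(S_j)$ is therefore increasing. It follows that $s(v)\leqslant S_{j-1}$ for all $v\in\sigma_j$, and that $s(v)\leqslant S_\rho$ for all $v\in V$. By (6.2), we get
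$$1\leqslant S_1=\ell_1\leqslant d_1+1,\qquad S_j\leqslant(d_j+2-\ell_j)\,S_{j-1}+\ell_j. \tag{6.3}$$

For $j\geqslant2$ we have $S_{j-1}\geqslant1$, so the last expression is non-increasing in $\ell_j$. Taking $\ell_j=1$ gives $S_j\leqslant(d_j+1)S_{j-1}+1$. By induction and (6.2), we deduce
$$S_\rho\leqslant\rho\prod_{j=1}^\rho(d_j+1)\leqslant\rho\,2^n\qquad\text{and}\qquad S_\rho\leqslant\prod_{j=1}^\rho(d_j+2)\leqslant\Big(\frac n\rho+2\Big)^\rho.$$
This proves the first two assertions.

Assume now that the pseudoindex is at least $2$. By Theorem 2.1, every primitive relation then has degree at least $2$. The set $\sigma_{j-1}\cup\{y_j\}$ contains a primitive collection. Substituting its relation in the left side of (6.1) and using (2.1), we obtain $\ell_j\geqslant2$. Thus $d_j\geqslant1$, and (6.3) gives $S_1\leqslant2d_1$ and $S_j\leqslant d_jS_{j-1}+2$. Therefore
$$S_\rho\leqslant2\rho\prod_{j=1}^\rho d_j\leqslant2\rho\,3^{n/3}.$$

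Finally, the functions $s_v$ for $v$ in a maximal face are unimodular affine coordinates, and they take values in $[0,\alpha(X)^{-1}]$ on $\Delta$. Hence $(-K_X)^n\leqslant n!\,\alpha(X)^{-n}$, and so $d(X)\leqslant n\,\alpha(X)^{-1}$. This gives the last assertion. ∎
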